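\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\opone}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Asymmetric cloning without signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A hypothetical cloning machine can respect no signaling without being a quantum operation.
We derive the optimal trade-off between the fidelities of the $M$ clones that such a machine
can make from one $d$-dimensional system, for all $M$ and $d$ and with no symmetry assumed.
It equals the quantum trade-off, and every machine that reaches it is completely positive.
The optimal fidelity of symmetric $N\to M$ cloning follows as a corollary.
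\end{abstract}

By choosing how to measure one half of an entangled pair, an observer chooses the mixture of pure
states in which the other half is left. No message is carried this way, because all these mixtures
have the same density matrix. A machine that copied pure states too well would tell them apart.
Gisin\cite{Gisin} made this quantitative: a universal machine that turns one qubit into two equally
good clones, and does not allow signaling, has fidelity at most $\frac56$, the value of the
Bu\v{z}ek-Hillery Quantum Cloning Machine (QCM)\cite{BH}. The same agreement with quantum mechanics
has since been found for two unequal clones of a qubit\cite{GKR}, for $M$ equal clones of a
qubit\cite{Simon,GC} and for two equal clones in dimension $d$\cite{NC}. No-signaling bounds are
also known for a different figure of merit, the global fidelity of all the clones
together\cite{SSD,HT}. The general problem, with $M$ clones of arbitrary individual qualities in
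dimension $d$, has to our knowledge been solved only for completely positive maps\cite{Kay,NPR}.
Gisin's hypotheses admit more machines than these\cite{noteCP}. In this letter we solve the general
problem under no signaling. We show that every machine compatible with it is matched or
outperformed, on all clones at once, by a QCM, and that the optimal machines are necessarily
quantum.

Let $\psi=\ket\psi\bra\psi$ be a pure state in dimension $d\geq2$. A machine is any rule that
assigns to each $\psi$ a density matrix $\rho_{out}(\psi)$ of $M$ systems of dimension $d$, the
clones. We assume neither linearity, nor covariance, nor any symmetry between the clones. Every
finite mixture with density matrix $\opone/d$ can be prepared at a distance, by measuring the POVM
$\{d\,p_k\psi_k^T\}$ on half of a maximally entangled pair. The no signaling condition is
therefore\cite{noteBases}:
\beq
\sum_k p_k\,\rho_{out}(\psi_k)\ \text{ is the same for all mixtures with }\ \sum_k p_k\psi_k=\frac{\opone}{d}.
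\label{nosignal}
\eeq

As is well known\cite{Gisin89,SBG}, this condition enforces linearity. Indeed, let
$\sum_kc_k\psi_k=0$ with real $c_k$. Some mixture with density matrix $\opone/d$ contains all these
$\psi_k$ with positive weights. Adding a small multiple of $c_k$ to these weights gives another such
mixture, whence $\sum_kc_k\rho_{out}(\psi_k)=0$. So $\rho_{out}(\psi)=\Lambda(\psi)$ for a linear
map $\Lambda$. We introduce a reference system $0$ and represent the machine by the Hermitian
operator\cite{Choi}
\beq
W=\frac1d\sum_{a,b=1}^d\ket a\bra b_0\otimes\Lambda(\ket a\bra b),\qquad
\rho_{out}(\psi)=d\,\Tr_0(\psi_0^TW).
\eeq
Its trace is 1, and the positivity of all the $\rho_{out}(\psi)$ reads
\beq
\bra{\phi,\chi}W\ket{\phi,\chi}\geq0
\label{block}
\eeq
for all vectors $\phi$ of system $0$ and $\chi$ of the $M$ clones. The machine is completely
positive, that is, a QCM, only under the stronger condition $W\geq0$.

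Let $\C$ be the cone of all Hermitian operators satisfying (\ref{block}). It is stable under local
filters $W\to GWG^\dagger$, where $G$ is the product of an operator on system $0$ and an operator on
the clones. For unit vectors the left side of (\ref{block}) is at most $\Tr W$, and these numbers
determine $W$. Hence every non-zero element of $\C$ has positive trace, and the elements of trace 1
form a compact set.

Let $\ket\Phi=\sum_a\ket{a,a}$, let $\Omega_i$ be $\ket\Phi\bra\Phi$ acting on systems $0$ and $i$,
and let $S_{ij}$ exchange clones $i$ and $j$. These operators obey
\beq
\Omega_i^2=d\,\Omega_i,\qquad \Omega_i\Omega_j=\Omega_iS_{ij}=S_{ij}\Omega_j\quad(i\neq j).
\label{algebra}
\eeq
We denote by $\F_i$ the fidelity of clone $i$, averaged over uniformly distributed inputs. Since
$\int d\psi\,\psi^T\otimes\psi=(\opone+\ket\Phi\bra\Phi)/[d(d+1)]$, it is given by
\beq
\F_i\equiv\int d\psi\,\Tr\big(\psi^{(i)}\rho_{out}(\psi)\big)=\frac{1+f_i}{d+1},\qquad f_i\equiv\Tr(\Omega_iW),
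\label{fid}
\eeq
where $\psi^{(i)}$ is the projector $\psi$ acting on clone $i$.

The asymmetry between the clones will be described by a probability vector
$\beta=(\beta_1,\dots,\beta_M)$, to which we associate
\beq
y_i=1+(d-1)\beta_i,\qquad \alpha_i=\frac{\beta_i}{y_i},\qquad \kappa=\sum_i\beta_iy_i=1+(d-1)\sum_i\beta_i^2 .
\eeq
Our main task is to prove that, for every $\beta$ and every $W\in\C$ of trace 1,
\beq
R(\beta,W)\equiv\sum_i\alpha_i\Tr(\Omega_iW)\leq1 .
\label{main}
\eeq
For $W\geq0$ this is an eigenvalue problem, solved in \cite{Kay,NPR}. An eigenvalue bound does not
suffice for $W\in\C$, and an explicit parametrization of $\rho_{out}$, as in \cite{Gisin}, becomes
unwieldy as $M$ grows. We shall instead maximize $R$ over $\beta$ and $W$ together, and use the
first and second order conditions at the maximum.

By compactness the maximum $r$ of $R$ exists, and $r>0$ as one sees from $W\propto\opone$. Let
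$(\beta,W)$ be any pair that attains it. By homogeneity,
\beq
r\Tr W'-R(\beta',W')\geq0\qquad\text{for all $\beta'$ and all $W'\in\C$},
\label{max}
\eeq
with equality at $(\beta,W)$. Let $I$ be the set of indices with $\beta_i>0$, let $m$ be their
number, and put
\beq
Z=r\opone-\sum_{i\in I}\alpha_i\Omega_i,\qquad \av X=\Tr(XW).
\eeq
Thus $\av Z=0$, while $\Tr(ZW')\geq0$ on all of $\C$.

First, we vary $\beta$ alone. The derivative of $\alpha_i$ with respect to $\beta_i$ is $1/y_i^2$,
and weight can be moved from any index in $I$ to any other index. So, whenever $\beta$ maximizes $R$
for a given $W$, there is a number $\mu$ such that
\beq
f_i\leq\mu y_i^2\ \text{ for all $i$},\qquad f_i=\mu y_i^2\ \text{ for $i\in I$},\qquad R(\beta,W)=\mu\kappa .
\label{mu}
\eeq
At our maximum, $\mu=r/\kappa>0$, so that $f_i>0$ for $i\in I$. Any non-zero $W'\in\C$ with
$\Tr(ZW')=0$ gives, once normalized, another maximum with the same $\beta$. Consequently:
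\beq
W'\in\C\ \text{ and }\ \Tr(ZW')=0\quad\Longrightarrow\quad\Tr(\Omega_iW')\geq0\ \text{ for $i\in I$}.
\label{sign}
\eeq

Next, we vary $W$ alone, by local filters, a familiar device in entanglement theory\cite{VDD}. Let
$A$ act on system $0$, let $B$ act on the clones, and put $L=A+B$. The filter
$G=(\opone+\epsilon A)(\opone+\epsilon B)=\opone+\epsilon L+\epsilon^2AB$ gives
$\av{G^\dagger ZG}\geq0$ for all complex $\epsilon$. The first order term
$2\,{\rm Re}(\epsilon\av{ZL})$ must therefore vanish, and the average over the phase of $\epsilon$,
which is $|\epsilon|^2\av{L^\dagger ZL}+O(|\epsilon|^4)$, must be non-negative. As $L^\dagger$ has
the same form as $L$, we obtain for all such $L$:
\beq
\av{ZL}=\av{LZ}=0,\qquad \av{L^\dagger ZL}\geq0 .
\label{local}
\eeq
We apply this to the generators of collective rotations,
\beq
L_{ab}=\sum_{i\in I}\ket a\bra b_i-\ket b\bra a_0 .
\eeq
The operator $\ket a\bra b_i-\ket b\bra a_0$ and its adjoint both annihilate $\ket\Phi_{0i}$. Hence
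$L_{ab}$ commutes with $\Omega_i$ for $i\in I$, and so with $Z$. Moreover, with $i$ and $j$ running
over $I$,
\beq
\sum_{a,b}L_{ab}^\dagger L_{ab}=(m+1)d\,\opone+\sum_{i\neq j}S_{ij}-2\sum_i\Omega_i .
\eeq
We multiply this by $Z$ and take the expectation. The first two terms act on the clones only, so
they drop out by (\ref{local}). The result is real, and with (\ref{algebra}) it reads
\beq
0\leq\sum_{a,b}\av{L_{ab}^\dagger ZL_{ab}}=-2\sum_{i\in I}\av{\Omega_iZ}
=2\sum_{i\in I}\Big[(d\alpha_i-r)f_i+\sum_{j\in I,\,j\neq i}\alpha_j\,g_{ij}\Big],
\label{casimir}
\eeq
where $g_{ij}={\rm Re}\av{\Omega_i\Omega_j}$.

Finally, we vary $\beta$ and $W$ together, in order to show that
\beq
g_{jk}\leq\sqrt{f_jf_k}\qquad\text{for distinct $j,k\in I$}.
\label{CS}
\eeq
For $W\geq0$ this would be the Cauchy-Schwarz inequality. On $\C$ that inequality is not available,
and $f_j$ can even be negative, so (\ref{CS}) has to come from maximality. Fix $j$ and $k$, write
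$S=S_{jk}$, $g=g_{jk}$, $\bar f=\frac12(f_j+f_k)$, $\Delta=\frac12(f_j-f_k)$, and define
\beq
W_\theta=\big(\cos\tfrac\theta2+S\sin\tfrac\theta2\big)\,W\,\big(\cos\tfrac\theta2+S\sin\tfrac\theta2\big)\in\C,
\qquad t=\sin\theta .
\eeq
For any $X$ that commutes with $S$,
\beq
\Tr(XW_\theta)=\av X+t\av{SX} .
\label{affine}
\eeq
For the two exchanged clones, (\ref{algebra}) gives
\beq
\begin{aligned}
f_j(\theta)&\equiv\Tr(\Omega_jW_\theta)=\bar f+gt+\Delta\cos\theta,\\
f_k(\theta)&\equiv\Tr(\Omega_kW_\theta)=\bar f+gt-\Delta\cos\theta .
\end{aligned}
\label{ftheta}
\eeq

If $\Delta=0$, then $\beta_j=\beta_k$ by (\ref{mu}), so $Z$ commutes with $S$. By (\ref{affine}) and
(\ref{local}), $\Tr(ZW_\theta)=0$ for all $\theta$. Applying (\ref{sign}) at $\theta=-\pi/2$ gives
$g\leq\bar f=\sqrt{f_jf_k}$, as required.

If $\Delta\neq0$, we take $\theta$ small and let $\beta$ follow the filter. Define $\beta'$ by
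changing only the entries $j$ and $k$, in such a way that
\beq
y_j'+y_k'=y_j+y_k\equiv Y,\qquad \frac{y_j'}{y_k'}=\sqrt{\frac{f_j(\theta)}{f_k(\theta)}} .
\eeq
The first condition preserves $\beta_j+\beta_k$, and (\ref{mu}) shows that $\beta'=\beta$ at
$\theta=0$. Since $\beta_j,\beta_k>0$, the vector $\beta'$ is a probability vector for small
$\theta$ of either sign. Using $\alpha_i'=(1-1/y_i')/(d-1)$, the two clones contribute to
$R(\beta',W_\theta)$ the amount
\beq
\frac{1}{d-1}\Big[f_j(\theta)+f_k(\theta)-\frac1Y\Big(\sqrt{f_j(\theta)}+\sqrt{f_k(\theta)}\Big)^2\Big].
\eeq
By (\ref{affine}) and (\ref{ftheta}), the trace of $W_\theta$, the contributions of the other clones
and the sum $f_j(\theta)+f_k(\theta)$ are all affine in $t$. Hence, for some constants $c_0$ and
$c_1$,
\beq
r\Tr W_\theta-R(\beta',W_\theta)=c_0+c_1t+\frac{2\sqrt{q(t)}}{(d-1)Y},
\label{deficit}
\eeq
where
\beq
q(t)=f_j(\theta)f_k(\theta)=f_jf_k+2\bar fg\,t+(g^2+\Delta^2)\,t^2 .
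\eeq
According to (\ref{max}), the function (\ref{deficit}) has a minimum at $t=0$. With
$\bar f^2=f_jf_k+\Delta^2$, this requires
\beq
0\leq\frac{d^2\sqrt q}{dt^2}\Big|_{t=0}
=\frac{f_jf_k(g^2+\Delta^2)-\bar f^2g^2}{(f_jf_k)^{3/2}}
=\frac{\Delta^2\,(f_jf_k-g^2)}{(f_jf_k)^{3/2}} ,
\eeq
which completes the proof of (\ref{CS}).

We now insert $f_i=\mu y_i^2$ and $g_{ij}\leq\mu y_iy_j$ into (\ref{casimir}). Since
$\alpha_iy_i=\beta_i$ and $d\beta_i+\sum_{j\neq i}\beta_j=y_i$,
\beq
0\leq\sum_{a,b}\av{L_{ab}^\dagger ZL_{ab}}\leq2\mu\,(1-r)\sum_{i\in I}y_i^2 .
\label{final}
\eeq
As $\mu>0$, it follows that $r\leq1$, and (\ref{main}) is proved.

Take now any machine that satisfies (\ref{nosignal}), and choose $\beta$ to maximize $R(\beta,W)$
for its operator $W$. By (\ref{mu}) and (\ref{main}), $f_i\leq\mu y_i^2\leq y_i^2/\kappa$ for all
$i$. Hence \emph{for every machine that does not allow signaling there is a probability vector
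$\beta$ such that}
\beq
\F_i\leq\F_i(\beta)\equiv\frac{1}{d+1}\left(1+\frac{\big(1+(d-1)\beta_i\big)^2}{1+(d-1)\sum_k\beta_k^2}\right),
\qquad i=1,\dots,M .
\label{bound}
\eeq

For each $\beta$, these $M$ fidelities are reached simultaneously by the known asymmetric universal
QCM\cite{Kay,NPR}:
\beq
\rho_{out}(\psi)=\frac d\kappa\,V(\psi\otimes\tau)V,\qquad V=\beta_1\opone+\sum_{i\geq2}\beta_iS_{1i},
\label{qcm}
\eeq
where $\tau$ is the maximally mixed state on the symmetric subspace of clones $2,\dots,M$. Indeed,
the trace of $V(\psi\otimes\tau)V$ is $\sum_i\beta_i^2+\frac1d\sum_{i\neq j}\beta_i\beta_j=\kappa/d$,
so (\ref{qcm}) is normalized. For this machine $\kappa W$ is an average of operators $\ket v\bra v$
with $v=\sum_i\beta_iw_i$. Here $w_1=\ket\Phi_{01}\ket\xi$, with $\xi$ a symmetric unit vector, and
$w_i=S_{1i}w_1$ for $i\geq2$. By (\ref{algebra}), $\Omega_iw_i=d\,w_i$ and $\Omega_iw_j=w_i$ for
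$j\neq i$. Thus $\Omega_iv=y_iw_i$ and $\bra v\Omega_i\ket v=\|\Omega_iv\|^2/d=y_i^2$, which gives
$f_i=y_i^2/\kappa$. Adding noise to a clone lowers its fidelity to any value down to $1/d$, that of
a random guess. In the range $\F_i\geq1/d$, no signaling and quantum mechanics therefore allow
exactly the same fidelities. For $\beta_i=1/M$, the inequality (\ref{main}) bounds the mean fidelity
of the clones by $\frac{2M+d-1}{M(d+1)}$. Gisin's $\frac56$ is the case $M=d=2$.

The agreement extends from the fidelities to the machines themselves: \emph{a machine that does not
allow signaling and gives equality in (\ref{main}), for some $\beta$, is completely positive.} This
covers every machine with $\F_i=\F_i(\beta)$ for all $i$, hence every machine for which no fidelity
can be raised without lowering another.

To see this, note that such a pair $(\beta,W)$ is a maximum with $r=1$. By (\ref{local}) and
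(\ref{final}), each $\av{L_{ab}^\dagger ZL_{ab}}$ vanishes. The Hermitian form $\av{L^\dagger ZL'}$
is positive semidefinite on the space of operators $A+B$, so its null vectors are orthogonal to that
whole space. For every operator $B$ on the clones we thus have, using (\ref{local}) once more,
\beq
0=\av{BZL_{ab}}=\av{BL_{ab}Z}=-\Tr\big[(\ket b\bra a_0\otimes B)\,ZW\big].
\eeq
The operators $\ket b\bra a_0\otimes B$ span all operators. Hence $ZW=0$, and $W=\Pi W\Pi$, where
$\Pi$ projects on the kernel of $Z$. This kernel is found from the identity
\beq
Z=Z^2+\frac1d\sum_{i<j}\beta_i\beta_jK_{ij}^\dagger K_{ij},\qquad
K_{ij}=\frac{\Omega_i}{y_i}-S_{ij}\frac{\Omega_j}{y_j},
\eeq
which follows from (\ref{algebra}) and $\alpha_i-d\alpha_i^2=\beta_i(1-\beta_i)/y_i^2$. If $Zv=0$,
the vectors $w_i=\Omega_iv/y_i$ therefore satisfy $w_i=S_{ij}w_j$ for distinct $i,j\in I$, and
$v=\sum_i\beta_iw_i$. Label the clones so that $1\in I$, and write $w_1=\ket\Phi_{01}\ket\xi$. Then
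$v=Vw_1$. For distinct $j,k\in I\setminus\{1\}$ we have
$S_{jk}w_1=S_{jk}S_{1j}w_j=S_{1k}S_{jk}w_j=w_1$, so $\xi$ is symmetric in these clones. Fix a basis
vector $\ket a$ and let $P_I$ be the projector that symmetrizes the clones in $I$. Since
$\bra a_0v=V\ket{a,\xi}$ and $P_IV=P_I$,
\beq
\|\bra a_0v\|^2\geq\bra{a,\xi}P_I\ket{a,\xi}
=\frac1m\Big(\|\xi\|^2+\sum_{j\in I\setminus\{1\}}\|\bra a_j\xi\|^2\Big)\geq\frac{\|\xi\|^2}{m}.
\eeq
The map $v\mapsto\bra a_0v$ is thus injective on the kernel of $Z$, and its adjoint
$\chi\mapsto\Pi\ket{a,\chi}$ is onto that kernel. Every $v$ in the kernel can be written
$\Pi\ket{a,\chi}$, and then $\bra vW\ket v=\bra{a,\chi}W\ket{a,\chi}\geq0$ by (\ref{block}). Hence
$W\geq0$, as claimed.

The inequality (\ref{main}) has three further consequences. First, it holds on all of $\C$, with no
condition of trace preservation. So (\ref{bound}) also applies to machines that succeed only with
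some probability, which may depend on $\psi$. One takes for $\rho_{out}(\psi)$ the unnormalized
output in case of success, and for $\F_i$ the average fidelity conditioned on success. Second, $\C$
is dual to the cone of separable operators\cite{HHH}. The operator
$\opone-\sum_i\alpha_i\Omega_i$, known from \cite{Kay,NPR} to be positive, is therefore separable
between system $0$ and the clones.

Third, consider a machine that receives $N\leq M$ copies of $\psi$. Let $P$ project on the symmetric
subspace of the $N$ inputs, of dimension $D$. Assume that the machine accepts every pure state of
this subspace and satisfies (\ref{nosignal}) with $P/D$ in place of $\opone/d$. As before, it is
described by an operator $W=PWP$ of trace 1 that obeys (\ref{block}), now with $N$ reference systems.
Tracing out all of them but one, which we call $0$, leaves an element of $\C$. The usual formula for
$\int d\psi\,\psi^{\otimes(N+1)}$ gives
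\beq
\int d\psi\,(\psi^T)^{\otimes N}\otimes\psi^{(i)}=\frac{P(\opone+N\Omega_i)P}{D(N+d)},
\eeq
so that $\F_i=(1+Nf_i)/(N+d)$. Taking $\beta_i=1/M$ in (\ref{main}) yields
\beq
\frac1M\sum_i\F_i\leq\frac{M+N(M+d-1)}{M(N+d)} .
\label{NM}
\eeq
This is the fidelity of Werner's $N\to M$ QCM\cite{Werner}, which Keyl and Werner proved optimal
among completely positive maps\cite{KW}.

Here it matters that the machine accepts entangled inputs. For $d=2$, $N=2$ and $M=7$, let
$\nu=\sum_i\psi^{(i)}$, and assign to $\psi\otimes\psi$ the operator $(\nu-1)(\nu-2)/72$ restricted
to the symmetric subspace of the clones. There $\nu$ takes each value $0,\dots,7$ once, so this is a
density matrix. It is linear in $\psi\otimes\psi$, hence indistinguishable mixtures of such inputs
remain indistinguishable. Yet its fidelity is
$\frac{1}{7\cdot72}\sum_{\nu=0}^7\nu(\nu-1)(\nu-2)=\frac56$, above the value $\frac{23}{28}$ of
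(\ref{NM}).

To conclude, the coincidence that Gisin found for two equal clones of a qubit holds for any number
of clones of one system, in any dimension and for any sharing of the quality between them. No
signaling leaves room for machines that quantum mechanics forbids, but none of them is an optimal
cloner: at the optimum, complete positivity comes out of the derivation without being assumed. We
leave open whether the asymmetric trade-offs also agree when several copies of the input are
available.

\begin{thebibliography}{99}
\bibitem{noteBases} The condition is stated for general mixtures in \cite{Gisin}, where mixtures of
       two orthogonal states are then found to suffice. They no longer suffice for three clones of a
       qubit. The equal mixture of the two symmetric states with two and with three clones in the
       state $\psi$ makes $\rho_{out}(\psi)+\rho_{out}(\psi^\perp)$ constant, but has fidelity
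       $\frac56>\frac79$.
\end{thebibliography}

\end{document}
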